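\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lp}{\lambda^{(p)}}

\title{The Threshold in the Spectral Tur\'an Theorem\\ for Expanded Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq r\geq 3$, and let $F$ be the $r$-uniform expansion $H_{k+1}^{(r)}$ of $K_{k+1}$ or the generalized fan $F_{k+1}^{(r)}$. Liu, Ni, Wang and Kang proved that, for $p\geq r$ and sufficiently large $n$, the Tur\'an hypergraph $T_r(n,k)$ is the only $F$-free $r$-graph of order $n$ with maximum $p$-spectral radius. For $H_{k+1}^{(r)}$ this has since been extended to every fixed $p>1$.

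In this paper we determine how large $n$ has to be. For all $k\geq r$ and $p>1$ it suffices that $n\geq v(F)\exp\big(\frac{Cp}{(p-1)k}\big)$, where $C$ depends only on $r$, and this is best possible apart from the value of $C$. For fixed $r$ and $p$ and growing $k$, we show that the threshold equals
\[
v(F)+\Big(\frac{(r-1)(r-2)p}{4(p-1)}+o(1)\Big)k.
\]
Since $v(F)$ has order $k^2$, the forbidden hypergraph may be almost spanning. The case $p=\infty$ gives the threshold in the Tur\'an theorems of Pikhurko and of Mubayi and Pikhurko.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free $r$-graph of order $n$. For $r=2$ and $F=K_{k+1}$ it is given by Tur\'an's theorem, which is valid for every $n$. For $r\geq3$ exact results are scarce. Most of them are proved by the stability method and hold only beyond an unspecified value of $n$.

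Here we locate this value for two hypergraph extensions of Tur\'an's theorem, in both their classical and their spectral form.

\subsection{$p$-spectral radius of hypergraphs}

For an $r$-graph $H$ and $1\leq p\leq\infty$, put
\[
P_H(\bm x)=r!\sum_{e\in E(H)}\prod_{v\in e}x_v,
\qquad
\lp(H)=\max_{\|\bm x\|_p=1}P_H(\bm x).
\]
The \emph{$p$-spectral radius} $\lp(H)$ is due to Keevash, Lenz and Mubayi \cite{KLM}; see also Nikiforov \cite{N14}. The maximum is attained at a nonnegative vector, called an \emph{eigenvector}. For $1<p<\infty$ such a vector satisfies
\begin{equation}\label{eq:eigen}
\lp(H)\,x_v^{p-1}=(r-1)!\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u
\qquad\text{whenever }x_v>0.
\end{equation}
For $p=\infty$ we always use the all-ones eigenvector, so that $\lambda^{(\infty)}(H)=r!\,e(H)$. Throughout the paper,
\[
\theta:=1-1/p.
\]

\subsection{Spectral Tur\'an-type problem for expanded cliques}

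An $r$-graph is \emph{$k$-partite} if its vertices can be split into $k$ classes so that no edge has two vertices in one class. Let $T_r(n,k)$ be the complete $k$-partite $r$-graph of order $n$ with classes as equal as possible, and let $t_r(n,k)$ be its number of edges.

To \emph{expand} a pair of vertices is to extend it to an edge by $r-2$ further vertices that are used for nothing else. The \emph{expanded clique} $H_{k+1}^{(r)}$ consists of a $(k+1)$-set, the \emph{core}, with all its pairs expanded. Its order is
\[
h:=k+1+(r-2)\binom{k+1}{2}.
\]
The \emph{generalized fan} $F_{k+1}^{(r)}$ has one edge inside the core, and only the pairs not contained in that edge are expanded. Its order is $h-(r-2)\binom r2$. Neither hypergraph is $k$-partite.

Confirming a conjecture of Mubayi \cite{M06}, Pikhurko \cite{P13} proved that $\ex(n,H_{k+1}^{(r)})=t_r(n,k)$ for large $n$. Mubayi and Pikhurko \cite{MP07} proved the same for $F_{k+1}^{(r)}$. Liu, Ni, Wang and Kang \cite{LNWK} obtained the spectral versions: if $p\geq r$ and $n$ is large, then for either forbidden hypergraph $T_r(n,k)$ is the unique maximizer of $\lp$.

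Hou, Liu and Zhao \cite{HLZ} derived spectral results of this kind from degree stability. Zheng, Li and Fan \cite{ZLF} covered every fixed $p>1$ for $H_{k+1}^{(r)}$ and $F_{r+1}^{(r)}$. Zheng, Li and Su \cite{ZLS} treated expansions of color-critical graphs. Ni, Cheng, Wang and Kang \cite{NCWK} treated disjoint copies of $H_{k+1}^{(r)}$ for $p\geq r$.

In all these results the forbidden hypergraph is fixed and $n$ is sufficiently large. Expansions that grow with $n$ were studied by Keevash, Lifshitz, Long and Minzer \cite{KLLM} under a bounded degree assumption, which excludes large cliques. For graphs, in contrast, the $p$-spectral Tur\'an theorem of Kang and Nikiforov \cite{KN} needs no largeness assumption. This suggests the following problem.

\begin{problem}\label{prob:main}
Let $k\geq r\geq3$, $1<p\leq\infty$ and $F\in\{H_{k+1}^{(r)},F_{k+1}^{(r)}\}$. Find the least integer $n_0(F,p)\geq k$ such that, for every $n\geq n_0(F,p)$, the only $F$-free $r$-graph of order $n$ with maximum $p$-spectral radius is $T_r(n,k)$.
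\end{problem}

\subsection{Main results}

Our first result bounds $n_0(F,p)$ for all values of the parameters.

\begin{theorem}\label{thm:1}
For every $r\geq3$ there is a constant $C=C(r)$ with the following property. Let $k\geq r$, $1<p\leq\infty$, $F\in\{H_{k+1}^{(r)},F_{k+1}^{(r)}\}$ and
\[
n\geq v(F)\exp\Big(\frac{C}{\theta k}\Big).
\]
Then every $F$-free $r$-graph $H$ of order $n$ satisfies $\lp(H)\leq\lp(T_r(n,k))$, and equality holds only for $H\cong T_r(n,k)$.
\end{theorem}

A complete $r$-graph that is too small to contain $F$ shows that only the constant can be improved.

\begin{proposition}\label{prop:lower}
Let $r,k,p,F$ be as above and let $m=v(F)-1$. Then $m\geq2k$. If
\[
k<n<m\exp\Big(\frac{r-1}{2\theta}\Big(\frac1k-\frac1m\Big)\Big),
\]
then some $F$-free $r$-graph of order $n$ has larger $p$-spectral radius than $T_r(n,k)$.
\end{proposition}

Thus $\log(n_0(F,p)/m)$ has order exactly $1/(\theta k)$, uniformly in $k$ and $p$. In particular, we can say how fast $p$ may tend to $1$.

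\begin{corollary}
Fix $k\geq r\geq3$ and let $n$ be large. The conclusion of Theorem \ref{thm:1} holds for every $p\geq1+\frac{4C}{k\log n}$ and fails for every $p$ with $1<p\leq1+\frac{r-1}{4k\log n}$.
\end{corollary}

Our second result finds the sharp constant when $k$ is large and $p$ is bounded away from $1$. The complete $r$-graph of order $v(F)-1$ has $p$-spectral radius $(1-O(k^{-2}))h^{r\theta}$. We show that, for every $n$, no $F$-free $r$-graph does appreciably better than both this clique and the Tur\'an hypergraph.

\begin{theorem}\label{thm:2}
Let $r\geq3$, $p_0>1$ and $\varepsilon>0$. For all sufficiently large $k$, all $n\geq k$, all $p\in[p_0,\infty]$ and $F\in\{H_{k+1}^{(r)},F_{k+1}^{(r)}\}$, every $F$-free $r$-graph $H\not\cong T_r(n,k)$ of order $n$ satisfies
\[
\lp(H)<\max\Big\{\lp(T_r(n,k)),\ \Big(1+\frac\varepsilon k\Big)h^{r\theta}\Big\}.
\]
Consequently, as $k\to\infty$, uniformly for $p\in[p_0,\infty]$,
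\begin{equation}\label{eq:threshold}
n_0(F,p)=v(F)+\Big(\frac{(r-1)(r-2)}{4\theta}+o(1)\Big)k.
\end{equation}
\end{theorem}

To our knowledge, both theorems are new even for the number of edges.

\begin{corollary}
Let $r\geq3$ be fixed and let $F\in\{H_{k+1}^{(r)},F_{k+1}^{(r)}\}$. Then $\ex(n,F)=t_r(n,k)$, with $T_r(n,k)$ as the only extremal $r$-graph, whenever
\[
n\geq v(F)+\Big(\frac{(r-1)(r-2)}4+o(1)\Big)k.
\]
The constant $(r-1)(r-2)/4$ is best possible.
\end{corollary}

Both theorems are deduced from a Tur\'an theorem for vertex-weighted hypergraphs. Let $\widehat H_{k+1}^{(r)}$ be $H_{k+1}^{(r)}$ with one edge added inside the core. It contains both $H_{k+1}^{(r)}$ and $F_{k+1}^{(r)}$.

\begin{theorem}\label{thm:weighted}
For $r\geq3$, $k\geq r$ and $0<\gamma\leq1$ there are $k_0(r,\gamma)$ and $\omega_0(r,k)>0$ such that the following holds. Let $H$ be an $\widehat H_{k+1}^{(r)}$-free $r$-graph on $V$, and let $w$ be a positive probability vector on $V$ with largest entry $\omega$. Assume one of the following:
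\begin{itemize}
\item[\rm(A)] $k\geq k_0(r,\gamma)$, $1/\omega\geq h-k/\gamma$, and $P_{H[W]}(w)\leq P_H(w)-\gamma/k$ for every $W\subseteq V$ with $|W|\leq h$;
\item[\rm(B)] $\omega\leq\omega_0(r,k)$.
\end{itemize}
Then $H$ is $k$-partite, or $P_H(w)<P_T(w)$ for some $k$-partite $r$-graph $T$ on $V$.
\end{theorem}

The main work is in case (A), where we need a stability result with error $o(k^{-2})$ and must embed an almost spanning hypergraph. Several ideas are borrowed. The use of sparse pairs, and the final comparison of missing and bad edges, follow \cite{P13,MP07,LNWK}. Our partition comes from a fractional form of the degree majorization of Erd\H os \cite{E70}, which F\"uredi \cite{F15} used to prove stability for graphs. Its first pivots are random, as in the clustering algorithm of Ailon, Charikar and Newman \cite{ACN}. The embedding is completed by a switching argument of Daykin and H\"aggkvist \cite{DH}.

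Section \ref{sec2} collects preliminary lemmas, and Section \ref{sec3} contains the stability result. We prove Theorem \ref{thm:weighted} in Section \ref{sec4} and the spectral results in Section \ref{sec5}. Two open problems close the paper.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

We identify a hypergraph with its edge set, and $H[W]$ is the subgraph induced by $W$. Write $(k)_r=k(k-1)\cdots(k-r+1)$, and
\[
R=\binom r2,\qquad \pi_k=\frac{(k)_r}{k^r}=\prod_{i=1}^{r-1}\Big(1-\frac ik\Big).
\]
For $k\geq r>i$ we have $k-i\geq k/r$, so $(1-i/k)^{-1}\leq e^{ir/k}$. Hence
\begin{equation}\label{eq:pi}
\pi_k\geq\max\big\{r^{-r},\ 1-R/k,\ e^{-r^3/(2k)}\big\}.
\end{equation}
We also use $k^2/2\leq h\leq rk^2$. The $j$-th elementary symmetric polynomial is denoted by $\sigma_j$.

\subsection{Bounds on the $p$-spectral radius}

\begin{lemma}[{\cite[Theorem 2]{KNY}}]\label{lem:KNY}
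Let $n\geq k\geq r$ and $1<p\leq\infty$. If $H$ is a $k$-partite $r$-graph of order $n$ and $H\not\cong T_r(n,k)$, then $\lp(H)<\lp(T_r(n,k))$.
\end{lemma}

The cited theorem concerns finite $p$. For $p=\infty$ the lemma is the elementary fact that balancing the classes maximizes the number of edges.

\begin{lemma}\label{lem:sym}
Let $k\geq r$, let $a\in\mathbb R^k$ be a probability vector, and put $\Gamma=\sum_i(a_i-1/k)^2$. Then
\[
\pi_k-O_r(\Gamma)\leq r!\,\sigma_r(a)\leq\pi_k(1-\Gamma).
\]
\end{lemma}

\begin{proof}
Since $2\sigma_2(a)=1-1/k-\Gamma$, Maclaurin's inequality gives
\[
\frac{r!\,\sigma_r(a)}{\pi_k}\leq\Big(\frac{2\sigma_2(a)}{1-1/k}\Big)^{r/2}\leq1-\Gamma.
\]
For the lower bound put $b_i=a_i-1/k$. Then $\sigma_r(a)=\sum_{j=0}^r\binom{k-j}{r-j}k^{j-r}\sigma_j(b)$. Every coefficient is at most $1$, and the term with $j=0$ is $\pi_k/r!$. We have $\sum_i b_i=0$ and $|\sum_i b_i^j|\leq\Gamma\leq1$ for $j\geq2$. By Newton's identities, $\sigma_j(b)=O_r(\Gamma)$ for $1\leq j\leq r$.
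\end{proof}

\begin{lemma}\label{lem:T}
For $n\geq k\geq r$ we have $\pi_k\pi_n\,n^{r\theta}\leq\lp(T_r(n,k))\leq\pi_k\,n^{r\theta}$.
\end{lemma}

\begin{proof}
A random $k$-coloring shows that $t_r(n,k)\geq\pi_k\binom nr$, so the constant vector gives the lower bound. The upper bound follows from Lemma \ref{lem:sym} and $\|\bm x\|_1\leq n^\theta\|\bm x\|_p$.
\end{proof}

\subsection{Eigenvectors corresponding to $\lp$}

\begin{lemma}\label{lem:vector}
Let $n\geq k\geq r$ and $1<p\leq\infty$. Let $H$ be an $r$-graph of order $n$ with $\lp(H)\geq\lp(T_r(n,k))$. Let $\bm x$ be an eigenvector and $w=\bm x/\|\bm x\|_1$. Then
\[
P_H(w)\geq e^{-r^3/k}\qquad\text{and}\qquad \max_v w_v\leq\frac1n\exp\Big(\frac{2r^3}{\theta k}\Big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lp(H)$, $\rho=e^{-r^3/k}$ and $S=\|\bm x\|_1\leq n^\theta$. Lemma \ref{lem:T} and \eqref{eq:pi} give $S^r\geq\lambda\geq\rho n^{r\theta}\geq\rho S^r$. This proves the first claim and shows that $S\geq\rho^{1/r}n^\theta$. The second claim is trivial for $p=\infty$. For finite $p$, \eqref{eq:eigen} gives $\lambda x_v^{p-1}\leq S^{r-1}$, and so
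\[
w_v^{p-1}\leq\frac{S^r}{\lambda}\,S^{-p}\leq\rho^{-1-p/r}\,n^{-(p-1)}.
\]
Since $1+p/r\leq2p$, we get $w_v\leq\rho^{-2/\theta}/n$.
\end{proof}

\subsection{Two combinatorial tools}

The following stability theorem is needed only in case (B).

\begin{lemma}[{\cite[Theorem 4]{MP07}}]\label{lem:MP}
For $k\geq r\geq2$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $N$. Let $G$ be an $r$-graph of order $N$ with at least $(1-\delta)\pi_k\binom Nr$ edges. Suppose that no $(k+1)$-set both contains an edge and has each of its pairs covered by an edge. Then $G$ differs from a copy of $T_r(N,k)$ in at most $\varepsilon\binom Nr$ edges.
\end{lemma}

The next lemma is a version of a result of Daykin and H\"aggkvist \cite{DH}. A \emph{transversal} is a set with exactly one vertex in each class.

\begin{lemma}\label{lem:DH}
Let $t\geq s\geq2$, and let $G$ be an $s$-partite $s$-graph with classes of size $t$. If every vertex lies in fewer than $(t-1)_{s-1}/s$ transversals that are not edges, then $G$ has a perfect matching.
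\end{lemma}

\begin{proof}
Partition the vertices into $t$ transversals, called blocks, so that as many blocks as possible are edges. Suppose that a block $B_0$ is not an edge. Choose distinct further blocks $B_1,\dots,B_{s-1}$ uniformly at random. Index the classes by $\mathbb Z_s$, and let $B'_j$ take from each $B_i$ its vertex in class $i+j$. The sets $B'_j$ are transversals and partition $\bigcup_iB_i$.

Each $B'_j$ is uniform over $(t-1)_{s-1}$ transversals through a fixed vertex of $B_0$, so it is a non-edge with probability less than $1/s$. For some choice all the $B'_j$ are therefore edges. This contradicts the choice of the partition.
\end{proof}

\section{Weighted stability results}\label{sec3}

In this section and the next, $H$ and $w$ are as in Theorem \ref{thm:weighted}, and we assume that
\begin{equation}\label{eq:standing}
P_H(w)\geq P_T(w)\quad\text{for every $k$-partite $r$-graph $T$ on $V$}.
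\end{equation}
We have to show that $H$ is $k$-partite.

In case (A), asymptotic notation refers to $k\to\infty$ with $r$ and $\gamma$ fixed; here $\omega=O(k^{-2})$. In case (B) it refers to $\omega\to0$ with $r$ and $k$ fixed. In both cases $k\omega=o(1)$ and $k\omega^2=o(k^{-2})$. All estimates are uniform in $H$ and $w$.

\subsection{Degrees and colorings}

Let $X,X_1,X_2,\dots$ be independent random vertices with law $w$, and write $w(W)=\Pr[X\in W]$. Then $P_H(w)$ is the probability of the event $\mathcal E$ that $\{X_1,\dots,X_r\}\in H$. Define
\[
d(u_1,\dots,u_j)=\Pr\big[\{u_1,\dots,u_j,X_{j+1},\dots,X_r\}\in H\big],\qquad \ell=1-d,
\]
and put $\ell_0=1-P_H(w)$. Note that $d$ vanishes when two arguments coincide. For a pair $f=\{u,v\}$ we write $d(f)$ and $d(f,z)$ for $d(u,v)$ and $d(u,v,z)$. By the union bound,
\begin{equation}\label{eq:avoid}
d(u_1,\dots,u_j)\leq r\,w(W)\quad\text{if every edge through $u_1,\dots,u_j$ has another vertex in $W$}.
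\end{equation}

Put the vertices one by one into a currently lightest of $k$ classes. Every class then has weight within $\omega$ of $1/k$. By \eqref{eq:standing}, Lemma \ref{lem:sym} and \eqref{eq:pi},
\begin{equation}\label{eq:dense}
P_H(w)\geq\pi_k-O(k\omega^2),\qquad \ell_0\leq r^2/k.
\end{equation}

Let $\eta=k^{-0.9}$ in case (A) and $\eta=rh\omega$ in case (B), so that $\eta=o(1)$. Call $uv$ \emph{sparse} if $d(u,v)\leq\eta$, and \emph{dense} otherwise. In particular $uu$ is sparse. By Markov's inequality,
\begin{equation}\label{eq:sparse}
\Pr[uX\text{ is sparse}]\leq2\ell(u),\qquad \Pr[X_1X_2\text{ is sparse}]\leq2r^2/k.
\end{equation}

A \emph{fractional coloring} assigns to each vertex a probability distribution on $[k]=\{1,\dots,k\}$. Partitions into $k$ classes are special cases. Given a fractional coloring, each $X_i$ receives a color $\xi_i$ from the distribution at $X_i$, independently for different $i$. Let $\mathcal R$ be the event that $\xi_1,\dots,\xi_r$ are distinct, and put
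\[
a_i=\Pr[\xi_1=i],\qquad \Gamma=\sum_i(a_i-1/k)^2,\qquad
\mu=\Pr[\mathcal R\setminus\mathcal E],\qquad I=\E\big[d(X_1,X_2)\mathbf 1_{\xi_1=\xi_2}\big].
\]
Thus $\mu$ measures the missing edges, while the bad edges satisfy $\Pr[\mathcal E\setminus\mathcal R]\leq RI$. Therefore
\begin{equation}\label{eq:compare}
P_H(w)\leq\Pr[\mathcal R]-\mu+RI.
\end{equation}
As $\Pr[\mathcal R]=r!\,\sigma_r(a)$, Lemma \ref{lem:sym} and \eqref{eq:dense} yield
\begin{equation}\label{eq:star}
\mu+\pi_k\Gamma\leq RI+O(k\omega^2).
\end{equation}

Let $I^*$ be the minimum of $I$ over all partitions. Every fractional coloring has $I\geq I^*$. Indeed, coloring the vertices independently gives a random partition whose expected value of $I$ is the same, because $d(v,v)=0$. The aim of this section is the following theorem.

\begin{theorem}[Weighted Stability]\label{thm:stab}
In both cases, $I^*=o(k^{-2})$.
\end{theorem}

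\subsection{An embedding lemma}

The \emph{cost} of $Q\subseteq V$ is $c(Q)=\sum_{f\in\binom Q2}\ell(f)$. In case (A), call a vertex $z$ \emph{useful} for $Q$ if $\sum_{f\in\binom Q2}d(f,z)\geq k^{1.1}$, and call $Q$ \emph{flexible} if
\[
\sum_{z\text{ not useful for }Q}w_z\,d(z)<\frac{\gamma}{rk}.
\]
Supersets of flexible sets are flexible. In case (A), a set $Q$ is \emph{good} if it contains an edge of $H$, is flexible, and has $c(Q)\leq k\log k$. In case (B), it is good if it contains an edge of $H$.

\begin{lemma}\label{lem:embed}
Let $Q$ be a $(k+1)$-set, and let $\mathcal B\subseteq\binom Q2$ be a family of at most $k$ pairs that includes all sparse members of $\binom Q2$. Suppose that there are pairwise disjoint $(r-2)$-sets $E_f\subseteq V\setminus Q$ with $f\cup E_f\in H$ for $f\in\mathcal B$. Then $Q$ is not good.
\end{lemma}

\begin{proof}
Suppose that $Q$ is good. We expand all pairs of $Q$ inside $H$, starting with the given expansions of $\mathcal B$. Since $Q$ contains an edge, this produces $\widehat H_{k+1}^{(r)}$, a contradiction. At each moment, $W$ denotes the set of vertices used so far, including $Q$.

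In case (B) we always have $r\,w(W)\leq rh\omega=\eta$. By \eqref{eq:avoid}, the dense pairs can be expanded one after another.

Consider case (A). The set $S$ of useful vertices satisfies
\[
P_H(w)-P_{H[S]}(w)\leq r\sum_{z\notin S}w_zd(z)<\gamma/k,
\]
so $|S|>h$ by (A).

Let $N=h-k/\gamma$. Form a set $U$ by including each vertex $v$ independently with probability $Nw_v\leq1$. Let $\mathcal N$ consist of all $(f,E)$ with $f\in\binom Q2$, $E\in\binom{U\setminus Q}{r-2}$ and $f\cup E\notin H$. Then $|U|$ has mean $N$ and variance at most $N$, and $\E|\mathcal N|\leq N^{r-2}c(Q)$. By the inequalities of Chebyshev and Markov, we can fix $U$ with
\[
|U|\geq N-2\sqrt N=h-O(k),\qquad |\mathcal N|\leq2N^{r-2}c(Q)=O(k^{2r-3}\log k).
\]
Call a pair of $Q$, or a vertex of $U\setminus Q$, \emph{poor} if it occurs in at least $(k^2/5)^{r-2}/r$ members of $\mathcal N$. There are $O(k\log k)$ poor pairs and vertices. Let $U^*$ be the set of vertices of $U\setminus Q$ that are not poor. Since $|S|>h$, we can choose $Z\subseteq S\setminus U^*$ with
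\[
|Z|=\max\{0,h-|U^*|\}=O(k\log k).
\]

We proceed in three stages. The first two expand $O(k\log k)$ pairs, so $w(W)=O(k^{-1}\log k)$ throughout them.

First, expand the poor pairs outside $\mathcal B$. They are dense and $r\,w(W)<\eta$, so this is possible by \eqref{eq:avoid}.

Second, as long as there is a vertex $z\in Z\setminus W$, expand one more pair by a set containing $z$. If this were impossible, \eqref{eq:avoid} would give $d(f,z)\leq r\,w(W)$ for every unexpanded pair $f$. Each expanded pair has $d(f,z)\leq1$, so we would get $\sum_fd(f,z)=O(k\log k)<k^{1.1}$, although $z$ is useful.

Third, let $t=\binom{k+1}2-O(k\log k)$ be the number of pairs still unexpanded. Now $|W|=h-(r-2)t$ and $Z\subseteq W\setminus U^*$. Hence
\[
|U^*\setminus W|\geq|U^*|+|Z|-|W|\geq(r-2)t.
\]
Take $r-2$ disjoint $t$-subsets of $U^*\setminus W$. These sets, together with the set of unexpanded pairs, are the classes of an auxiliary $(r-1)$-graph, in which a transversal $(f,E)$ is an edge if $f\cup E\in H$. None of its vertices is poor, and $t-r\geq k^2/5$. Lemma \ref{lem:DH} provides a perfect matching, which expands all remaining pairs.
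\end{proof}

\subsection{Stability in case (B)}

\begin{lemma}\label{lem:B}
In case {\rm(B)}, $I^*=o(1)$.
\end{lemma}

\begin{proof}
Let $H'$ consist of the edges of $H$ that contain no sparse pair. Then $P_{H'}(w)\geq P_H(w)-R\eta\geq\pi_k-o(1)$. By Lemma \ref{lem:embed} with $\mathcal B=\emptyset$, no $(k+1)$-set both contains an edge of $H'$ and has all its pairs covered by $H'$. Blow-ups of $H'$ inherit this property.

Fix $\varepsilon>0$ and let $\omega$ be small. Blow up each vertex $v$ into $(w_v+o_N(1))N$ copies, with $N$ vertices in total, and let $N\to\infty$. The edge density tends to $P_{H'}(w)$. By Lemma \ref{lem:MP}, the blow-up has a $k$-partition in which at most $\varepsilon\binom Nr$ edges have two vertices in one class. Record the proportion of the copies of each $v$ in each class, and pass to a convergent subsequence. The limit is a fractional coloring for which $\{X_1,\dots,X_r\}\in H'$ and $\xi_1=\xi_2$ hold together with probability at most $\varepsilon$. Thus $I^*\leq\varepsilon+R\eta$.
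\end{proof}

\subsection{A greedy coloring in case (A)}

Let
\[
\beta=\E\big[d(X_1,X_2)\mathbf 1_{X_1X_2\text{ sparse}}\big].
\]
In case (A), \eqref{eq:sparse} gives $\beta\leq2r^2\eta/k=O(k^{-1.9})$. We shall apply the next lemma twice, first with this bound and then with a better one.

\begin{lemma}\label{lem:greedy}
In case {\rm(A)}, $I^*\leq3\beta+O(k^{-2.4})$.
\end{lemma}

\begin{proof}
Put $K=40r^5/\gamma$ and $q=\lceil k^{0.6}\rceil$. Let $Z=\{z:\ell(z)>K/k\}$ and $U=V\setminus Z$. By \eqref{eq:dense}, $w(Z)\leq r^2/K$. Define
\[
\psi(u,v)=\max\{0,\ \ell(u,v)-4RK/k\}\quad\text{if $u,v\in U$ and $uv$ is dense},
\]
and $\psi(u,v)=0$ otherwise. Put $\psi(u)=\E\psi(u,X)\leq\ell(u)$ and $\Psi=\E\psi(X)\leq r^2/k$.

\smallskip
\noindent\textbf{Step 1. The process.}
We construct nonnegative vectors $y^0\geq y^1\geq\cdots$ on $U$, starting from the restriction $y^0$ of $w$. While $y^{i-1}\neq0$, we choose a \emph{pivot} $v_i$ in its support, by rules given in Steps 2 and 3, and set
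\[
y^i_u=\begin{cases}
0,&\text{if $uv_i$ is sparse},\\
\max\{0,\ y^{i-1}_u-w_u\psi(u,v_i)/K\},&\text{otherwise}.
\end{cases}
\]
Each pivot leaves the support, so the pivots are distinct and the process terminates. Write
\[
\nu^i=y^{i-1}-y^i,\qquad b_i=\|\nu^i\|_1,\qquad
s_i(v)=\sum_{u:\ uv\text{ sparse}}y^{i-1}_u,\qquad
\Delta_i=b_i^2-\sum_u\nu^i_us_i(u).
\]
For $v\in U$ we have $s_i(v)\leq2K/k$ by \eqref{eq:sparse}, and $\psi(v)\leq K/k$. Hence
\begin{equation}\label{eq:b}
b_i\leq s_i(v_i)+\psi(v_i)/K\leq3K/k,\qquad |\Delta_i|=O(k^{-2}).
\end{equation}

\smallskip
\noindent\textbf{Step 2. The first $2q$ pivots.}
For $i\leq2q$, choose $v_i$ at random with probability proportional to $y^{i-1}$. Let $\zeta=2r^2/K=\gamma/(20r^3)$. By \eqref{eq:b},
\[
\|y^{i-1}\|_1\geq1-r^2/K-6qK/k\geq1-\zeta.
\]
So the conditional law of $v_i$ given the earlier pivots is at most $2w$. Moreover, for every $g:V\to[0,1]$ determined by the earlier pivots,
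\begin{equation}\label{eq:cond}
\E[g(v_i)\mid v_1,\dots,v_{i-1}]\geq\E_X\,g(X)-\zeta.
\end{equation}

We claim that $Q_0=\{v_1,\dots,v_{2q}\}$ contains an edge and is flexible with probability $1-O(1/k)$. First, $\{v_1,\dots,v_r\}$ is a non-edge with probability at most $2^r\ell_0=O(1/k)$.

Next, fix a vertex $z$ with $d(z)\geq5\zeta$. By \eqref{eq:cond} and Azuma's inequality,
\[
\frac1q\sum_{i\leq q}d(v_i,z)\geq3\zeta
\]
with probability $1-e^{-\Omega(q)}$. Condition on such $v_1,\dots,v_q$, and repeat the argument for $v_{q+1},\dots,v_{2q}$ with $g(u)=\frac1q\sum_{i\leq q}d(v_i,u,z)$, which has $\E_Xg(X)\geq3\zeta$. With probability $1-e^{-\Omega(q)}$ we obtain
\[
\sum_{i\leq q<j\leq2q}d(v_i,v_j,z)\geq\zeta q^2\geq k^{1.1},
\]
so $z$ is useful for $Q_0$. By Markov's inequality, with probability $1-O(1/k)$ the vertices with $d(z)\geq5\zeta$ that are not useful have total weight less than $\gamma/(2rk)$.

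The vertices with $d(z)<5\zeta$ have $\ell(z)>1/2$, so their total weight is at most $2r^2/k$. They contribute at most $10\zeta r^2/k=\gamma/(2rk)$ to $\sum_zw_zd(z)$. The claim follows.

We now estimate $\Delta_i$. Since $\nu^i_u=y^{i-1}_u$ when $uv_i$ is sparse, \eqref{eq:b} gives
\[
\Delta_i\leq\Big(s_i(v_i)^2-\sum_{u:\ uv_i\text{ sparse}}y^{i-1}_us_i(u)\Big)+O\Big(\frac{\psi(v_i)}k\Big).
\]
The bracket has conditional mean zero, because the symmetry of sparseness gives
\[
\sum_vy_v^{i-1}\sum_{u:\ uv\text{ sparse}}y_u^{i-1}s_i(u)=\sum_uy_u^{i-1}s_i(u)^2.
\]
Also $\E\psi(v_i)\leq2\Psi$. Therefore $\sum_{i\leq2q}\Delta_i$ has mean at most $O(q\Psi/k)$, and its absolute value is always $O(qk^{-2})$. Conditional on the event in the claim, its mean is thus at most $O(q\Psi/k+qk^{-3})$. So we can fix $v_1,\dots,v_{2q}$ such that $Q_0$ contains an edge, $Q_0$ is flexible, and
\[
\sum_{i\leq2q}\Delta_i\leq\Psi/K+O(k^{-2.4}).
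\]

\smallskip
\noindent\textbf{Step 3. The other pivots.}
For $i>2q$, let $v_i$ minimize $s_i(v)+\psi(v)/K$ on the support of $y^{i-1}$. By \eqref{eq:b},
\[
b_i^2\leq\sum_u\nu^i_u\big(s_i(u)+\psi(u)/K\big).
\]
As $\sum_i\nu^i_u=w_u$, it follows that $\sum_{i>2q}\Delta_i\leq\Psi/K$. Altogether,
\begin{equation}\label{eq:Delta}
\sum_i\Delta_i\leq2\Psi/K+O(k^{-2.4}).
\end{equation}

There are at most $k$ pivots. Otherwise let $Q=\{v_1,\dots,v_{k+1}\}\supseteq Q_0$. Since $v_j$ lies in the support of $y^{j-1}$, all pairs $v_iv_j$ with $i<j$ are dense and $\sum_{i<j}\psi(v_i,v_j)<K$. Hence
\[
c(Q)\leq(k+1)K+\binom{k+1}2\frac{4RK}k=O(k).
\]
So $Q$ is good, contrary to Lemma \ref{lem:embed}. If there are fewer than $k$ pivots, put $\nu^i=0$ for the remaining $i\leq k$.

\smallskip
\noindent\textbf{Step 4. The coloring.}
Give $u\in U$ the color $i$ with probability $\nu^i_u/w_u$, and color the vertices of $Z$ uniformly. Then $a_i=b_i+w(Z)/k\leq4K/k$. Put
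\begin{align*}
J&=\Pr[X_1,X_2\in U,\ X_1X_2\text{ dense},\ \xi_1=\xi_2],\\
M&=\Pr[X_1,X_2\in U,\ X_1X_2\text{ sparse},\ \xi_1\neq\xi_2].
\end{align*}
Since $y^{i-1}=\sum_{j\geq i}\nu^j$, we have
\begin{align*}
\sum_ib_i^2&=\Pr[X_1,X_2\in U,\ \xi_1=\xi_2],\\
\sum_i\sum_u\nu^i_us_i(u)&=\Pr[X_1,X_2\in U,\ X_1X_2\text{ sparse},\ \xi_1\leq\xi_2].
\end{align*}
The difference of these two quantities is $J-M/2$. So \eqref{eq:Delta} becomes
\begin{equation}\label{eq:J}
J\leq M/2+2\Psi/K+O(k^{-2.4}).
\end{equation}
The same identities, with \eqref{eq:sparse} and \eqref{eq:Delta}, give $\sum_ib_i^2\leq3r^2/k$. Hence $\sum_ia_i^2\leq4r^2/k$.

\smallskip
\noindent\textbf{Step 5. Comparison with the missing edges.}
We claim that
\begin{equation}\label{eq:three}
RM\leq(1+o(1))\mu,\qquad \Psi\leq\mu+J,\qquad w(Z)/k\leq2\mu/K.
\end{equation}

For the first inequality, condition on values of $(X_1,\xi_1)$ and $(X_2,\xi_2)$ counted by $M$. Then $\mathcal E$ has probability at most $\eta$, and $\mathcal R$ fails with probability at most $4RK/k$. By \eqref{eq:sparse}, some other pair $X_iX_j$ is sparse with probability $O(1/k)$. So, with probability at least $(1-o(1))M$, the event $\mathcal R\setminus\mathcal E$ occurs and $X_1X_2$ is the only sparse pair. The corresponding events for the $R$ pairs of positions are disjoint, which proves the inequality.

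For the second, condition on $(X_1,\xi_1)$ and $(X_2,\xi_2)$ with $\xi_1\neq\xi_2$. Then $\mathcal R\setminus\mathcal E$ has probability at least $\max\{0,\ell(X_1,X_2)-4RK/k\}\geq\psi(X_1,X_2)$. The outcomes with $\xi_1=\xi_2$ contribute at most $J$ to $\Psi$.

For the third, condition on $X_1=z\in Z$. Then $\mathcal E$ fails with probability more than $K/k$. Since $\xi_1$ is uniform and $1/k\leq\sum_ia_i^2$, the event $\mathcal R$ fails with probability at most $R\sum_ia_i^2\leq K/(2k)$. Thus $\mu\geq w(Z)K/(2k)$, and \eqref{eq:three} is proved.

As $2R/K<10^{-3}$, inequalities \eqref{eq:J} and \eqref{eq:three} imply $RJ\leq0.6\mu+O(k^{-2.4})$. Moreover $I\leq J+2w(Z)/k+\beta$. Therefore
\[
RI\leq\tfrac23\mu+R\beta+O(k^{-2.4}).
\]
Finally $\mu\leq RI+O(k^{-3})$ by \eqref{eq:star}, so $I^*\leq I\leq3\beta+O(k^{-2.4})$.
\end{proof}

\subsection{Random transversals}

From now on, fix a partition $V_1,\dots,V_k$ with $I=I^*$, and let $T$ be the complete $k$-partite $r$-graph with these classes. The quantities $a_i,\Gamma,\mu$ refer to this partition. Define
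\[
\mu(u_1,\dots,u_j)=\Pr\big[\{u_1,\dots,u_j,X_{j+1},\dots,X_r\}\in T\setminus H\big],
\]
so that $\mu=\E\mu(X_1,\dots,X_j)$.

In case (B), Lemma \ref{lem:B} and \eqref{eq:star} give $a_i=1/k+o(1)$. In case (A), Lemma \ref{lem:greedy} and \eqref{eq:star} give
\begin{equation}\label{eq:rough}
\mu,\Gamma=O(k^{-1.9}),\qquad \max_ia_i=O(k^{-0.95}).
\end{equation}
Consequently, in case (A),
\begin{equation}\label{eq:lmu}
\ell(u_1,\dots,u_j)\leq\mu(u_1,\dots,u_j)+O(k^{-0.95})\quad\text{if the $u_i$ lie in different classes}.
\end{equation}
If $u,v$ lie in different classes, then $\{u,v,X_3,\dots,X_r\}\in T$ with probability $1-o(1)$ in case (A), and with probability $(k-2)_{r-2}k^{2-r}+o(1)\geq r^{2-r}-o(1)$ in case (B). So, with $\kappa=r^{-r}$, in both cases
\begin{equation}\label{eq:kappa}
\mu(u,v)\geq\kappa\quad\text{if $uv$ is sparse and $u,v$ lie in different classes}.
\end{equation}

\begin{lemma}\label{lem:trans}
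Let $\alpha>0$ be a constant. Let $U_1,\dots,U_s$ be subsets of $s$ different classes, each of weight at least $\alpha/k$. Choose $Y_i\in U_i$ independently, with probabilities proportional to $w$, and put $Y=\{Y_1,\dots,Y_s\}$.
\begin{itemize}
\item[\rm(i)] The expected number of sparse pairs in $\binom Y2$ is at most $k^2\mu/(\kappa\alpha^2)$. If $u$ lies in none of the $s$ classes, the expected number of sparse pairs $uY_i$ is at most $k\mu(u)/(\kappa\alpha)$.
\item[\rm(ii)] In case {\rm(A)}, with probability $1-o(1)$, we have $c(Y)\leq\frac12k\log k$, and every subset of $Y$ of size at least $k/2$ contains an edge and is flexible.
\end{itemize}
\end{lemma}

\begin{proof}
Since the $U_i$ are disjoint, every nonnegative function $g$ satisfies
\begin{equation}\label{eq:dom}
\E\sum_{i_1<\dots<i_j}g(Y_{i_1},\dots,Y_{i_j})\leq(k/\alpha)^j\,\E g(X_1,\dots,X_j).
\end{equation}
Together with \eqref{eq:kappa}, this gives (i).

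For (ii), \eqref{eq:dom} shows that $\E c(Y)=O(k)$. It also shows that the expected number of $r$-subsets of $Y$ that are non-edges is $O(k^r\mu)=o(k^r)$. Markov's inequality now gives the assertions about the cost and the edge.

Suppose that $z$ is not useful for some $Y'\subseteq Y$ with $|Y'|\geq k/2$. At least $(1/8-o(1))k^2$ pairs of $Y'$ avoid the class of $z$. By \eqref{eq:lmu},
\[
\sum_{f\in\binom Y2}\mu(f,z)\geq k^2/9.
\]
By \eqref{eq:dom}, the vertices $z$ satisfying this inequality have expected total weight at most $9\mu/\alpha^2=O(k^{-1.9})$. Their weight is therefore less than $\gamma/(rk)$ with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:beta}
In case {\rm(A)}, $\beta=O(k^{-2.6})$.
\end{lemma}

\begin{proof}
Let $L=\{u:\mu(u)>\kappa/(24k)\}$. By \eqref{eq:rough}, $w(L)=O(k^{-0.9})$, and only $O(k^{0.1})$ classes have weight less than $1/(2k)$. By \eqref{eq:lmu}, $\ell(u)=O(k^{-0.95})$ for $u\notin L$.

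A \emph{system} of size $j$ consists of pairwise disjoint edges $e_1,\dots,e_j$ of $H$ and pairs $f_i\subseteq e_i\setminus L$ such that
\begin{itemize}
\item each $f_i$ lies inside one class, and these $j$ classes are different;
\item every pair joining two different $f_i$ is dense.
\end{itemize}
For a system, write $W=\bigcup_ie_i$ and $Q_1=\bigcup_if_i$.

We first show that there is no system of size $t=\lceil k^{0.2}\rceil$. Suppose that there is one; then $w(W)=o(1/k)$. Apply Lemma \ref{lem:trans}, with $\alpha=1/3$, to the sets $V_i\setminus W$, where $V_i$ runs over the classes that miss $Q_1$ and have weight at least $1/(2k)$. This gives $|Y|\geq k-t-O(k^{0.1})$.

The expected number of sparse pairs inside $Y$ or between $Y$ and $Q_1$ is at most
\[
O(k^{0.1})+2t/8=(1/4+o(1))t.
\]
By \eqref{eq:dom}, the sum of $\ell$ over the pairs between $Y$ and $Q_1$ has mean at most $3k\sum_{u\in Q_1}\ell(u)=o(k)$. So we can fix $Y$ such that there are at most $t/2$ such sparse pairs, this sum is at most $k$, and the conclusions of Lemma \ref{lem:trans}(ii) hold.

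Delete one vertex of $Y$ from each of these sparse pairs. At least $k-3t/2-O(k^{0.1})\geq k+1-2t$ vertices remain. Add $k+1-2t$ of them to $Q_1$, obtaining a $(k+1)$-set $Q$. It contains an edge, is flexible, and has $c(Q)\leq\frac12k\log k+k+2t^2$. Thus $Q$ is good. This contradicts Lemma \ref{lem:embed} with $\mathcal B=\{f_1,\dots,f_t\}$ and $E_{f_i}=e_i\setminus f_i$.

Now take a maximal system, possibly empty. Its size is less than $t$. Let $S$ be the union of $L$, $W$, the classes meeting $Q_1$, and the set of vertices that form a sparse pair with a vertex of $Q_1$. By \eqref{eq:sparse} and \eqref{eq:rough},
\[
w(S)=O(k^{-0.9}+tk^{-0.95})=O(k^{-0.75}).
\]
If $u,v\notin S$ are distinct vertices of one class, then by maximality every edge containing both meets $W$. So $d(u,v)\leq r\,w(W)=O(k^{-1.8})$ by \eqref{eq:avoid}.

We split the sparse pairs into those between classes, those inside a class that meet $S$, and the rest. Using \eqref{eq:kappa} for the first kind, we obtain
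\[
\beta\leq\frac{\eta\mu}\kappa+2\eta\,w(S)\max_ia_i+O(k^{-1.8})\max_ia_i=O(k^{-2.6}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Case (B) is Lemma \ref{lem:B}. In case (A), Lemmas \ref{lem:greedy} and \ref{lem:beta} give $I^*=O(k^{-2.4})$.
\end{proof}

\section{Proof of Theorem \ref{thm:weighted}}\label{sec4}

We keep the partition $V_1,\dots,V_k$. By Theorem \ref{thm:stab} and \eqref{eq:star},
\[
\mu=o(k^{-2}),\qquad a_i=(1+o(1))/k\quad\text{for all }i.
\]
Let $\delta=\kappa/24$ in case (A) and $\delta=\min\{\kappa/24,\ (3k)^{1-r}/4\}$ in case (B). In either case $\delta$ is a constant. Put
\[
L=\{u:\mu(u)>\delta/k\}.
\]
We show that every pair inside a class that lies in an edge meets $L$, and that each vertex lies in few such pairs. A comparison of weights will then force $L=\emptyset$.

\begin{lemma}\label{lem:L}
If an edge $e\in H$ contains distinct vertices $u,v$ of one class, then $u\in L$ or $v\in L$.
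\end{lemma}

\begin{proof}
Suppose that $u,v\notin L$. Apply Lemma \ref{lem:trans}, with $\alpha=1/3$, to the sets $V_i\setminus e$ for the other $k-1$ classes. Let $Q=Y\cup\{u,v\}$. The expected number of sparse pairs of $Q$ other than $uv$ is at most $o(1)+6\delta/\kappa\leq1/4+o(1)$.

In case (A), $Q$ is good with probability $1-o(1)$, because $c(Q)\leq c(Y)+2k$. In case (B), the set $\{u,Y_1,\dots,Y_{r-1}\}$ is a non-edge with probability at most $(3k)^{r-1}\mu(u)\leq1/4$, so $Q$ is good with probability at least $3/4$.

Hence some choice of $Q$ is good and has no sparse pair except possibly $uv$. This contradicts Lemma \ref{lem:embed} with $\mathcal B=\{uv\}$ and $E_{uv}=e\setminus\{u,v\}$.
\end{proof}

For $u\in V$ and $j\in[k]$, let $g_j(u)=\sum_{v\in V_j}w_vd(u,v)$.

\begin{lemma}\label{lem:inner}
If $u\in V_i$, then $g_i(u)\leq\delta/(4Rk)$.
\end{lemma}

\begin{proof}
Suppose not. Moving $u$ to $V_j$ changes $I$ by $2w_u(g_j(u)-g_i(u))$. Since $I$ is minimal, $g_j(u)>\delta/(4Rk)$ for every $j$. Let $U_j=\{v\in V_j:uv\text{ is dense}\}$. Then
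\[
w(U_j)\geq g_j(u)-\eta a_j\geq\alpha/k,\qquad\text{where }\alpha=\delta/(8R).
\]
Apply Lemma \ref{lem:trans} to $U_1,\dots,U_k$, and let $Q=Y\cup\{u\}$. With probability $1-o(1)$, the $(k+1)$-set $Q$ has no sparse pair. It is also good with probability $1-o(1)$. In case (A) this follows from Lemma \ref{lem:trans}(ii). In case (B), $\{Y_1,\dots,Y_r\}$ is a non-edge with probability at most $(k/\alpha)^r\mu=o(1)$. This contradicts Lemma \ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
We have $\Pr[\mathcal R]=P_T(w)\leq P_H(w)$ by \eqref{eq:standing}, so \eqref{eq:compare} gives $\mu\leq RI^*$. By Lemmas \ref{lem:L} and \ref{lem:inner},
\[
\frac{\delta\,w(L)}k\leq\mu\leq RI^*\leq2R\sum_{i=1}^k\sum_{u\in L\cap V_i}w_ug_i(u)\leq\frac{\delta\,w(L)}{2k}.
\]
As $w$ is positive, $L=\emptyset$. By Lemma \ref{lem:L}, $H$ is $k$-partite.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec5}

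Let $F\in\{H_{k+1}^{(r)},F_{k+1}^{(r)}\}$, and let $H$ be an $F$-free $r$-graph of order $n\geq k$ with
\[
\lambda:=\lp(H)\geq\lp(T_r(n,k)).
\]
Let $\bm x$ be an eigenvector with support $V$. Put $w=\bm x/\|\bm x\|_1$ and $\omega=\max_vw_v$.

\begin{lemma}\label{lem:reduce}
If $H[V]$ and $w$ satisfy {\rm(A)} or {\rm(B)}, then $H\cong T_r(n,k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:KNY}, no $k$-partite $r$-graph $T$ on $V$ has $P_T(\bm x)>\lambda$. Since $H[V]$ is $\widehat H_{k+1}^{(r)}$-free, Theorem \ref{thm:weighted} shows that it is $k$-partite. Adding the vertices outside $V$ as isolated vertices gives a $k$-partite $r$-graph of order $n$ with $p$-spectral radius at least $\lambda$. By Lemma \ref{lem:KNY} it is $T_r(n,k)$, which has no isolated vertex. Hence $V=V(H)$ and $H\cong T_r(n,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We have $h\leq v(F)e^{r^3/k}$ and $\theta\leq1$. For $C\geq3r^3$, the hypothesis on $n$ and Lemma \ref{lem:vector} therefore give
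\[
h\omega\leq\exp\big(-(C-3r^3)/k\big).
\]
Let $k_1=\max\{k_0(r,1),\,2r^3+2\}$. Choose $C\geq5r^3+2$ so large that this bound implies $\omega\leq\omega_0(r,k)$ for each of the finitely many $k<k_1$. For these $k$, condition (B) holds.

If $k\geq k_1$, then $h\omega\leq e^{-(2r^3+2)/k}\leq1-(r^3+1)/k$. So $1/\omega\geq h$, and every $W$ with $|W|\leq h$ satisfies
\[
P_{H[W]}(w)\leq w(W)^r\leq1-\frac{r^3+1}k\leq P_H(w)-\frac1k,
\]
again by Lemma \ref{lem:vector}. Thus (A) holds with $\gamma=1$. In either case Lemma \ref{lem:reduce} gives $H\cong T_r(n,k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
At least $\binom{k+1}2-\binom r2\geq k$ pairs are expanded in $F$, so $m\geq2k$. The complete $r$-graph of order $j\leq m$ is $F$-free, also after adding isolated vertices. Its $p$-spectral radius is at least $\pi_jj^{r\theta}$. By Lemma \ref{lem:T}, it suffices to exceed $\pi_kn^{r\theta}$.

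For $k<n\leq m$, take $j=n$. For $n>m$, take $j=m$ and note that
\[
\log\frac{\pi_m}{\pi_k}=\sum_{i=1}^{r-1}\log\frac{1-i/m}{1-i/k}\geq R\Big(\frac1k-\frac1m\Big)>r\theta\log\frac nm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that $H$ also satisfies $\lambda\geq(1+\varepsilon/k)h^{r\theta}$. We must show that $H\cong T_r(n,k)$. Since $\lambda\leq n^{r\theta}$, we have $n>h$. Put $\theta_0=1-1/p_0$. By Lemma \ref{lem:vector},
\[
\frac1\omega\geq h\Big(1-\frac{2r^3}{\theta_0k}\Big)\geq h-\frac{2r^4}{\theta_0}\,k.
\]
If $|W|\leq h$, H\"older's inequality gives
\[
P_{H[W]}(\bm x)\leq\Big(\sum_{v\in W}x_v\Big)^r\leq h^{r\theta}\leq\frac{P_H(\bm x)}{1+\varepsilon/k}.
\]
Hence, for large $k$,
\[
P_H(w)-P_{H[W]}(w)\geq\frac{\varepsilon}{k+\varepsilon}\,P_H(w)\geq\frac\varepsilon{2k}.
\]
So (A) holds with $\gamma=\min\{\varepsilon/2,\ \theta_0/(2r^4)\}$, and Lemma \ref{lem:reduce} proves the first assertion.

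For \eqref{eq:threshold}, let $n\geq h\exp\big((R+2\varepsilon)/(r\theta k)\big)$. Since $\pi_k\pi_n\geq\exp(-R/k-O(k^{-2}))$, Lemma \ref{lem:T} gives $\lp(T_r(n,k))\geq(1+\varepsilon/k)h^{r\theta}$ for large $k$. By the first assertion, $T_r(n,k)$ is the unique maximizer. As $h=(r-2)k^2/2+O(k)$ and $v(F)=h-O(1)$, we obtain
\[
n_0(F,p)\leq v(F)+\frac{(r-2)(R+2\varepsilon)}{2r\theta}\,k+O(1).
\]
On the other hand, Proposition \ref{prop:lower} gives
\[
n_0(F,p)\geq m+\frac{r-1}{2\theta}\Big(\frac mk-1\Big)=v(F)+\frac{(r-1)(r-2)}{4\theta}\,k-O(1).
\]
Since $R/r=(r-1)/2$ and $\varepsilon$ is arbitrary, \eqref{eq:threshold} follows.
\end{proof}

\section{Concluding remarks}

\subsection{The transition for large $k$}

Theorem \ref{thm:2} locates the point at which the Tur\'an hypergraph becomes extremal, up to an error of $o(k)$ vertices. Below that point it determines the maximum $p$-spectral radius only up to a factor $1+o(1/k)$.

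\begin{problem}
Can the error $o(k)$ in \eqref{eq:threshold} be replaced by $O(1)$? Which $F$-free $r$-graphs are extremal for $v(F)\leq n<n_0(F,p)$?
\end{problem}

\subsection{The transition as $p$ tends to $1$}

The value $p=1$ cannot be included in Theorem \ref{thm:1} for any $n>k$. Indeed, $\lambda^{(1)}(T_r(n,k))=\pi_k$, while the complete $r$-graph of order $k+1$ is $F$-free and has $\lambda^{(1)}=\pi_{k+1}$. For fixed $k$ and $p\to1$, Theorem \ref{thm:1} and Proposition \ref{prop:lower} show that $(p-1)\log n_0(F,p)$ stays between two positive constants. We have not determined its limiting behavior.

\begin{problem}
For fixed $k\geq r\geq3$, does $(p-1)\log n_0(F,p)$ converge as $p\to1$, and if so, to what value?
\end{problem}

\end{document}
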